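\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
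\newcommand{\Gl}{\mathfrak{gl}}
\newcommand{\Zeta}{\mathsf{Z}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\schur}{\lfloor d^2/4\rfloor}
\newcommand{\cell}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Uni}{U}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\concnt}{k}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\title{Schur's bound and the growth of conjugacy classes of linear $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-4em}

\begin{abstract}
  \small
  Let $\fO$ be a compact discrete valuation ring of characteristic zero.
  We prove that the conjugacy class zeta function of every subgroup of
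  $\GL_d(\fO)$ has abscissa of convergence at most $\schur+1$.
  This is best possible, and it extends Schur's theorem on commuting matrices
  from abelian groups to all groups.
  The proof compares an arbitrary complex Lie algebra with a Borel subalgebra.
  We also show that the congruence quotients of unitriangular groups have
  far more conjugacy classes than the case of finite fields suggests.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

We ask how quickly the number of conjugacy classes can grow along the
congruence quotients of a linear group over a compact discrete valuation ring.
The rate of growth is the abscissa of convergence of a zeta function.
We first recall two classical results against which it should be measured.

\paragraph{Abelian groups and unitriangular groups.}
Write $\concnt(G)$ for the number of conjugacy classes of a finite group $G$.
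The obvious source of groups with many classes is large abelian groups.
By a theorem of Schur~\cite{Sch05}, a space of pairwise commuting complex
$d\times d$ matrices has dimension at most $\schur+1$.

The best-studied non-abelian example is the group $\Uni_d(\FF_q)$ of upper
unitriangular matrices. As $d\to\infty$,
\begin{equation}
  \label{eq:fields}
  \card{\Uni_d(\FF_q)}^{\frac16-o(1)}\le \concnt(\Uni_d(\FF_q))
  \le \card{\Uni_d(\FF_q)}^{\frac7{32}+o(1)}.
\end{equation}
The lower bound is due to Higman~\cite{Hig60} and the upper bound to
Soffer~\cite{Sof16}. Higman's exponent agrees with all computed values;
see \cite{PS15,Lim26}.

\paragraph{Conjugacy class zeta functions.}
Throughout, $\fO$ is a compact discrete valuation ring with field of
fractions $K$ and maximal ideal $\fP$. Its residue field has size $q$ and
characteristic~$p$, and $\fO_n=\fO/\fP^n$.
For $G\le\GL_d(\fO)$, let $G_n$ be the image of $G$ in $\GL_d(\fO_n)$.
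The \textbf{conjugacy class zeta function} of $G$ is
$\Zeta^\cc_G(T)=\sum_{n\ge0}\concnt(G_n)T^n$.
The abscissa of convergence of $\Zeta^\cc_G(q^{-s})$ is
\[
  \alpha(G):=\limsup_{n\to\infty}\frac{\log_q\concnt(G_n)}{n}.
\]

Du~Sautoy~\cite{dS05} proved that $\Zeta^\cc_G(T)$ is rational for
$\fO=\ZZ_p$, and Berman et al.~\cite{BDOP13} studied its dependence on $\fO$
for Chevalley groups.
Rossmann~\cite{Ros18,Ros20} expressed conjugacy class zeta functions of
unipotent groups in terms of average sizes of kernels of the maps $\ad(x)$.
He computed them in small dimensions and proposed the study of
$\Zeta^\cc_{\Uni_d(\fO)}(T)$ as an extension of Higman's problem.
His general upper bound for abscissae of convergence \cite[\S3.2]{Ros18}
amounts here to $\concnt(G_n)\le\card{G_n}$, an inequality which gives
$\alpha(G)\le d^2$ for arbitrary~$G$.

\paragraph{Results I: a sharp bound for all linear groups.}
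Our main result says that no linear group has a larger abscissa than
Schur's abelian groups.

\begin{thm}
  \label{thm:schur}
  Let $\fO$ have characteristic zero and let $G\le\GL_d(\fO)$ be any subgroup.
  Then
  \[
    \alpha(G)\le\schur+1.
  \]
  More precisely, there is $C=C(G)$ with
  $\concnt(G_n)\le Cn^Cq^{(\schur+1)n}$ for all $n\ge1$.
  If $G\le\Uni_d(\fO)$, then $\schur+1$ can be replaced by $\schur$.
  Both bounds on $\alpha(G)$ are attained for every $d$ and $\fO$.
\end{thm}

The proof passes through complex Lie algebras.
For such an algebra $\fg$ (always of finite dimension), let
$\mathcal C_n(\fg)$ be the variety of commuting pairs in
$\fg\otimes\CC[t]/(t^n)$ and let
\begin{equation}
  \label{eq:jets}
  a(\fg)=\max_{n\ge1}\frac{\dim\mathcal C_n(\fg)}{n}-\dim\fg.
\end{equation}
This is the geometric counterpart of $\alpha(G)$; see
Proposition~\ref{prop:groups}.
The varieties $\mathcal C_n(\fg)$ with $n>1$ can be complicated even for
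reductive $\fg$: Sethuraman and \v Sivic~\cite{SS09} showed that they are
reducible for $\fg=\Gl_d(\CC)$ and large $d$.
The following reduces upper bounds for $a(\fg)$ to the soluble case, with no
additive error.

\begin{thm}
  \label{thm:borel}
  Let $\fg$ be a complex Lie algebra and let $\fb$ be a Borel (that is,
  maximal soluble) subalgebra of $\fg$. Then $a(\fg)\le a(\fb)$.
\end{thm}

\paragraph{Results II: unitriangular groups.}
The formulae in \cite[\S9.3]{Ros18} show that for $d\le4$ and large $p$,
$\alpha(\Uni_d(\fO))$ is the degree in $q$ of $\concnt(\Uni_d(\FF_q))$.
This pattern does not persist.

\begin{thm}
  \label{thm:uni}
  \quad
  \begin{enumerate}
  \item\label{thm:uni1}
    Let $\fO$ have arbitrary characteristic. For all $d$ and all $n$ divisible
    by $5$,
    \[
      \concnt(\Uni_d(\fO_n))\ge\card{\Uni_d(\fO_n)}^{111/410}.
    \]
    In particular, $\alpha(\Uni_d(\fO))\ge\frac{111}{410}\binom d2$.
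  \item\label{thm:uni2}
    Let $\fO$ have characteristic zero. Then
    $\alpha(\Uni_d(\fO))\le(2\ln2-1+o(1))\binom d2$ as $d\to\infty$,
    uniformly in $\fO$.
  \end{enumerate}
\end{thm}

The two constants are $0.2707\ldots$ and $0.3862\ldots$, while the upper
exponent in \eqref{eq:fields} is $0.21875$.
Hence, for large $d$, the numbers $\concnt(\Uni_d(\ZZ/p^n\ZZ))$ grow
exponentially faster in $n$ than $\concnt(\Uni_d(\FF_p))^n$.

Theorem~\ref{thm:uni} falls short of determining the asymptotics of
$\alpha(\Uni_d(\fO))$. Our results concern growth only. They do not address the
questions in \cite{Ros18} on uniformity in $q$ and on rationality in positive
characteristic.

\paragraph{Methods.}
The link between counting modulo $\fP^n$ and log canonical thresholds goes back
to Igusa; see \cite{Ver24} for its use in counting representations of quivers.
The idea of degenerating commutator equations to equations attached to graphs is
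due to Aizenbud and Avni~\cite{AA16}.
The quadratic weights in \S\ref{s:triangular} are those of Strassen's
degeneration of matrix multiplication~\cite{Str87}.
Reduction to ideals of a Borel subalgebra is a standard step in the study of
abelian subalgebras, with its origin in work of Malcev~\cite{Mal45}.
Lemma~\ref{lem:weyl} is a familiar variant of Weyl's integration formula, and
Proposition~\ref{prop:lower} extends the type of counting argument behind
Higman's lower bound.

\paragraph{Outline.}
In \S\ref{s:lct}, we bound class numbers in terms of log canonical thresholds.
We prove Theorem~\ref{thm:borel} in \S\ref{s:borel}, Theorem~\ref{thm:schur}
in \S\ref{s:triangular}, and Theorem~\ref{thm:uni} in \S\ref{s:uni}.

\section{Commuting pairs and log canonical thresholds}
\label{s:lct}

\subsection{Reminder: log canonical thresholds}

Let $f=(f_1,\dotsc,f_r)$ be a system of quadratic forms on $\CC^N$.
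Its \textbf{log canonical threshold} $\lct(f)$ is the supremum of all
$c\ge0$ such that
\[
  \vol\{z\in U:\norm{f(z)}\le\eps\}=\cO(\eps^{2c})\qquad(\eps\to0).
\]
Here $U$ is a bounded neighbourhood of $0$. By homogeneity, its choice is
irrelevant. Note that $\lct(0)=0$, and that replacing the $f_i$ by some linear
combinations of them cannot increase the threshold.

For $f\ne0$, this is the usual log canonical threshold of the ideal generated
by the $f_i$, which can be read off from a log resolution; see
\cite[\S1]{DK01}. We use two standard facts.

\begin{thm}[{Semicontinuity; see \cite{DK01,Mus02}}]
  \label{thm:semi}
  Let $(f_t)$ be a family of systems of quadratic forms whose coefficients are
  regular functions of a point $t$ of a complex variety.
  Then for every $c$, the set $\{t:\lct(f_t)\le c\}$ is closed.
\end{thm}

We fix an embedding $\QQ_p\hookrightarrow\CC$.

\begin{thm}[{See \cite[\S2]{VZG08}}]
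  \label{thm:igusa}
  Let $f$ be a system of quadratic forms in $N$ variables over~$\ZZ_p$.
  Then the Haar measure of $\{z\in\ZZ_p^N:f(z)\equiv0\pmod{p^n}\}$ is
  $\cO(n^Np^{-n\lct(f)})$.
\end{thm}

Indeed, for $f\ne0$, the integral $\int_{\ZZ_p^N}\norm{f(z)}^s\,\mathrm dz$ is a
rational function of $p^{-s}$ whose poles have order at most $N$ and real part
at most $-\lct(f)$.

\begin{defn}
  Let $V$ be a subspace of a complex Lie algebra.
  Let $c(V)$ be the log canonical threshold of the system formed by the
  coordinates of $[x,y]$ on $V\times V$. Let $a(V):=\dim V-c(V)$.
\end{defn}

For a Lie algebra, this agrees with \eqref{eq:jets} by Musta\c t\u a's formula
\cite[Cor.~0.2]{Mus02}. In our proofs, we only use the definition just given.

\subsection{From groups to Lie algebras}

Let $K/\QQ_p$ be finite and let $G\le\GL_d(\fO)$.
Replacing $G$ by its closure does not change the groups $G_n$, so we assume
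that $G$ is closed.
Then $G$ is $p$-adic analytic, and its Lie algebra $\fg$ is a
$\QQ_p$-subalgebra of $\Gl_d(K)$.
Writing $\fl=\fg\cap\Mat_d(\fO)$, we have
\begin{equation}
  \label{eq:exp}
  G\cap(1+p^m\Mat_d(\fO))=\exp(p^m\fl)
\end{equation}
for all sufficiently large $m$; see \cite[Ch.~III, \S\S7--8]{Bou89}.
Let $\fg_\CC=\fg\otimes_{\QQ_p}\CC$. This is a subalgebra of
$\Gl_d(K\otimes_{\QQ_p}\CC)$, a direct sum of $\card{K:\QQ_p}$ copies of
$\Gl_d(\CC)$.

\begin{prop}
  \label{prop:groups}
  Let $D=\dim_{\QQ_p}\fg$. Then
  $\concnt(G_n)=\cO\bigl(n^{2D}q^{n\,a(\fg_\CC)/\card{K:\QQ_p}}\bigr)$.
\end{prop}
\begin{proof}
  Choose $m\ge2$ such that \eqref{eq:exp} holds and let $H=\exp(p^m\fl)$.
  Give $\Mat_d(K)$ the maximum norm with $\norm p=p^{-1}$.
  For $x,y\in p^2\Mat_d(\fO)$ and $z\in\Mat_d(K)$,
  \begin{align*}
    \exp(x)-\exp(y)&=(x-y)+\sum_{k\ge2}\frac1{k!}\sum_{i+j=k-1}x^i(x-y)y^j,\\
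    [\exp(x),z]&=[x,z]+\sum_{k\ge2}\frac1{k!}\sum_{i+j=k-1}x^i[x,z]x^j.
  \end{align*}
  Since $\norm{1/k!}\le p^{k-1}$, the first summand dominates in each line.
  Applying the second identity twice, we obtain
  \[
    \norm{\exp(x)-\exp(y)}=\norm{x-y},\qquad
    \norm{[\exp(x),\exp(y)]}=\norm{[x,y]}.
  \]

  For $n\ge2m$, let $G[n]$ and $H[n]$ be the images of $G$ and $H$ modulo $p^n$.
  As $\fl$ is an isolated $\ZZ_p$-submodule of $\Mat_d(\fO)$, the first equality
  shows that $\exp$ induces a bijection $p^m\fl/p^n\fl\to H[n]$.
  The proportion of commuting pairs in $H[n]$ is $\concnt(H[n])/\card{H[n]}$.
  By the second equality, this is the normalised Haar measure of
  \[
    \{(x,y)\in\fl\times\fl:[x,y]\in p^{n-2m}\fl\}.
  \]
  Theorem~\ref{thm:igusa} now gives
  $\concnt(H[n])=\cO(n^{2D}p^{n\,a(\fg_\CC)})$.
  The same estimate holds for $G[n]$, since
  $\concnt(G[n])\le\card{G:H}\concnt(H[n])$ by \cite{Gal70}.

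  Finally, let $e$ be the ramification index of $K/\QQ_p$.
  Then $G_n$ is a quotient of $G[\lceil n/e\rceil]$ and
  $q^e=p^{\card{K:\QQ_p}}$, whence the claim follows.
\end{proof}

\subsection{Degeneration to paths}

Let $V$ be a subspace of a complex Lie algebra, with a basis indexed by a set
$E$. Let $x_u$ and $y_u$ ($u\in E$) be the resulting coordinates on $V\times V$.
Given a function $w\colon E\to\ZZ$, we assign the weight $w(u)+w(v)$ to the
monomial $x_uy_v$.
We call a two-element set $\{u,v\}\subset E$ a \textbf{leading edge} if, for some
coordinate of $[x,y]$, the sum of its terms of least weight is a non-zero
multiple of $x_uy_v-x_vy_u$.

\begin{lemma}
  \label{lem:paths}
  Suppose that $r$ distinct leading edges form a vertex-disjoint union of
  paths. Then $c(V)\ge r$.
\end{lemma}
\begin{proof}
  Take the $r$ corresponding coordinates of $[x,y]$.
  Replace each $x_u$ by $t^{w(u)}x_u$ and each $y_u$ by $t^{w(u)}y_u$, and divide
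  each form by the lowest power of $t$ occurring in it.
  For $t\ne0$, this leaves the log canonical threshold unchanged.
  By Theorem~\ref{thm:semi}, $c(V)$ is therefore at least the threshold of the
  system of the $r$ minors $x_uy_v-x_vy_u$.

  Number the elements of $E$ so that each of our edges has the form $\{i,i+1\}$.
  Repeat the preceding argument with the substitution $x_i\mapsto t^ix_i$,
  leaving the $y_i$ fixed. The limit consists of $r$ monomials $x_iy_{i+1}$, no
  two of which share a variable.
  The subset of the unit bidisc defined by $\card{z_1z_2}\le\eps$ has volume
  $\cO(\eps^2\log(1/\eps))$, so this system has threshold at least $r$.
\end{proof}

\section{Comparison with a Borel subalgebra}
\label{s:borel}

Let $\fg$ be a complex Lie algebra with radical $\fr$, Levi subalgebra $\fs$,
and Borel subalgebra~$\fb$.
The simply connected group $S$ with Lie algebra $\fs$ acts on $\fg$ by
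automorphisms, and $\fb=\Lie(B)\oplus\fr$ for a Borel subgroup $B$ of $S$.
Let $Q$ be a maximal compact subgroup of $S$, so that $S=QB$.
Fix a $Q$-invariant Hermitian norm on $\fg$, and give $\fb$ and $\fg/\fb$ the
induced norms and Lebesgue measures.
Let $N=\dim(\fg/\fb)$ and, for $x\in\fb$, let
\[
  \Delta(x)=\det\bigl(\ad(x)\mid\fg/\fb\bigr).
\]
We will see that $\card{\Delta(x)}^2$ appears once as a Jacobian and once in a
denominator, and that these two occurrences cancel.

\subsection{Two estimates}

\begin{lemma}
  \label{lem:weyl}
  There is $C_1>0$ such that for every bounded $Q$-invariant Borel function
  $F\colon\fg\to[0,\infty)$,
  \[
    \int_\fg F(x)\,\mathrm dx\le
    C_1\int_\fb F(x)\,\card{\Delta(x)}^2\,\mathrm dx.
  \]
\end{lemma}
\begin{proof}
  Let $T=Q\cap B$ and consider
  $\pi\colon Q\times_T\fb\to\fg,\ [g,x]\mapsto gx$.
  This is a smooth map between real manifolds of the same dimension.
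  It is surjective, because each element of $\fs$ is $S$-conjugate into
  $\Lie(B)$, the radical is $S$-invariant, and $S=QB$.

  Let $\fm$ be a complement of $\Lie(T)$ in $\Lie(Q)$.
  As $Q/T=S/B$, the natural map $\fm\to\fg/\fb$ is an isomorphism of real vector
  spaces. The differential of $\pi$ at $[1,x]$ is
  \[
    \fm\oplus\fb\to\fg,\qquad(\xi,z)\mapsto[\xi,x]+z.
  \]
  It is the identity on $\fb$ and induces $\pm\ad(x)$ on $\fg/\fb$.
  With respect to the natural $Q$-invariant density on $Q\times_T\fb$, the
  absolute Jacobian of $\pi$ at $[g,x]$ is therefore a constant multiple of
  $\card{\Delta(x)}^2$. The claim follows from the area formula.
\end{proof}

For $\fh\in\{\fg,\fb\}$ and $x\in\fh$, let
\[
  Y_\fh(x,\eps)=\{y\in\fh:\norm y\le1,\ \norm{[x,y]}\le\eps\}.
\]

\begin{lemma}
  \label{lem:fibres}
  There is $C_2>0$ such that for all $x\in\fb$ and $\eps>0$,
  \[
    \card{\Delta(x)}^2\vol Y_\fg(x,\eps)\le C_2\,\eps^{2N}\vol Y_\fb(x,\eps).
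  \]
\end{lemma}
\begin{proof}
  We may assume that $\Delta(x)\ne0$.
  The image of $Y_\fg(x,\eps)$ in $\fg/\fb$ is mapped by $\ad(x)$ into the ball of
  radius $\eps$. Its volume is thus at most
  $\omega\,\eps^{2N}\card{\Delta(x)}^{-2}$, where $\omega$ is the volume of the
  unit ball of $\fg/\fb$.

  If $y,y'\in Y_\fg(x,\eps)$ have the same image in $\fg/\fb$, then
  $y-y'\in2Y_\fb(x,\eps)$.
  Hence, each fibre of $Y_\fg(x,\eps)\to\fg/\fb$ has volume at most
  $4^{\dim\fb}\vol Y_\fb(x,\eps)$. Now apply Fubini's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:borel}}

For $\fh\in\{\fg,\fb\}$, let
\[
  v_\fh(\eps)=\int_{x\in\fh,\ \norm x\le1}\vol Y_\fh(x,\eps)\,\mathrm dx.
\]
By definition, $c(\fh)$ is the supremum of all $c$ with
$v_\fh(\eps)=\cO(\eps^{2c})$.
The function $x\mapsto\vol Y_\fg(x,\eps)$ is $Q$-invariant, so
Lemmas~\ref{lem:weyl}--\ref{lem:fibres} yield
\[
  v_\fg(\eps)\le C_1C_2\,\eps^{2N}v_\fb(\eps).
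\]
Thus $c(\fg)\ge c(\fb)+N$, which is the assertion $a(\fg)\le a(\fb)$.\qed

\section{Spaces of triangular matrices}
\label{s:triangular}

Let $\fb_d$ and $\fn_d$ be the Lie algebras of upper triangular and strictly
upper triangular complex $d\times d$ matrices, respectively.
Let $B_d$ be the group of invertible elements of $\fb_d$.
A \textbf{cell} is a pair $(i,j)$ with $1\le i<j\le d$.
We think of cells as intervals and order them by inclusion.

\subsection{Invariant subspaces}
\label{ss:invariant}

Let $V\subset\fb_d$ be a subspace which is invariant under conjugation by $B_d$.
Decomposing $V$ under the diagonal torus, we find that
\[
  V=\fh\oplus\bigoplus_{(i,j)\in\Sigma}\CC e_{ij},
\]
where $\fh$ consists of diagonal matrices, $\Sigma$ is a set of cells, and the
$e_{ij}$ are the matrix units.
As $V$ is an ideal of $\fb_d$, every cell containing a member of $\Sigma$ belongs
to $\Sigma$.

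\begin{prop}
  \label{prop:edges}
  For a suitable basis of $V$ and suitable weights, there are at least
  $\dim V-\schur-1$ leading edges which form a vertex-disjoint union of paths.
  If $\fh=0$, then there are at least $\dim V-\schur$ such edges.
\end{prop}

The proof relies on the following construction.
Let $m=\lceil d/2\rceil$. We divide the cells into a left, a middle, and a right
part:
\[
  L=\{(i,j):j\le m\},\qquad M=\{(i,j):i\le m<j\},\qquad R=\{(i,j):m<i\}.
\]
Then $\card M=m(d-m)=\schur$. We write the elements of $M$ as
\[
  \cell st:=(m-s,m+t)\qquad(0\le s<m,\ 1\le t\le d-m).
\]

Each cell $(i,k)$ with $i<m<k$ determines a pair of cells
\begin{equation}
  \label{eq:pair}
  \{(i,j),(j,k)\},\qquad\text{where }j=i+k-m.
\end{equation}
If $j\le m$, then $(i,j)\in L$ and $(j,k)\in M$. Otherwise, $(i,j)\in M$ and
$(j,k)\in R$.
Conversely, each cell in $L\cup R$ lies in exactly one of the pairs
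\eqref{eq:pair}.
Indeed, $(i,j)\in L$ gives $k=m+j-i\le2m-1\le d$, and $(j,k)\in R$ gives
$i=m-(k-j)\ge2m+1-d\ge1$.
We call the other member of this pair the \textbf{partner} of the given cell.

A cell $\cell st$ can only be the partner of
\begin{equation}
  \label{eq:partners}
  (m-s-t,\,m-s)\in L\qquad\text{and}\qquad(m+t,\,m+s+t)\in R,
\end{equation}
and the second possibility requires $s\ge1$.

\subsection{An inequality for Young diagrams}

A cell of $M$ which is missing from $\Sigma$ may be the partner of two members of
$\Sigma$. On average, however, it is the partner of at most one.

\begin{lemma}
  \label{lem:young}
  Let $Y=M\setminus\Sigma$.
  At most $\card Y$ cells of $\Sigma\cap(L\cup R)$ have their partners in $Y$.
\end{lemma}
\begin{proof}
  We may assume that $Y\ne\varnothing$.
  The set $Y$ is a Young diagram: if $\cell st\in Y$, then $\cell{s'}{t'}\in Y$
  whenever $0\le s'\le s$ and $1\le t'\le t$.
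  Let $s_0$ and $t_0$ be the largest values of $s$ and $t$ which occur in $Y$.
  Then neither $\cell{s_0}1=(m-s_0,m+1)$ nor $\cell0{t_0}=(m,m+t_0)$ contains a
  member of $\Sigma$.

  If $s+t\le s_0$, then the first cell in \eqref{eq:partners} is contained in
  $\cell{s_0}1$. If $s+t\le t_0$, then the second is contained in $\cell0{t_0}$.
  The number in question is therefore at most
  \[
    \#\{\cell st\in Y:s+t>s_0\}+\#\{\cell st\in Y:s+t>t_0\},
  \]
  and it suffices to prove that
  \begin{equation}
    \label{eq:young}
    \#\{\cell st\in Y:s+t>s_0\}\le\#\{\cell st\in Y:s+t\le t_0\}.
  \end{equation}

  Fix $t$ with $1\le t\le t_0$, and define $y_t$ by the condition that
  $\cell st\in Y$ if and only if $0\le s<y_t$.
  At most $\min(t,y_t)$ of these values of $s$ satisfy $s_0-t<s\le s_0$.
  On the other hand, the cells $\cell s{t-s}$ with $0\le s<\min(t,y_t)$ all belong
  to $Y$, and their coordinates add up to $t$.
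  Summing over $t$ gives \eqref{eq:young}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
  For $h\in\fh$ and $1\le i<d$, let $\xi_i(h)=h_{ii}-h_{i+1,i+1}$.
  Choose $J\subset\{1,\dotsc,d-1\}$ such that $(\xi_i)_{i\in J}$ is a basis of the
  span of these linear forms on~$\fh$.
  Their common kernel consists of scalar matrices, so $\card J\ge\dim\fh-1$.
  Since $[h,e_{i,i+1}]=\xi_i(h)e_{i,i+1}\in V$, we have $(i,i+1)\in\Sigma$ for
  $i\in J$.

  As coordinates on $V$, take the matrix entries indexed by $\Sigma$, the forms
  $\xi_i$ indexed by $i\in J$, and, if necessary, one further linear form on $\fh$.
  Give the cell $(i,j)$ the weight
  \[
    w(i,j)=j^2+2mj-2ij,
  \]
  and give all coordinates on $\fh$ a very large weight.
  The $(i,k)$-entry of $[x,y]$ is
  \begin{equation}
    \label{eq:entry}
    \sum_{i<j<k}(x_{ij}y_{jk}-y_{ij}x_{jk})
    +(x_{ii}-x_{kk})y_{ik}-(y_{ii}-y_{kk})x_{ik}.
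  \end{equation}
  Moreover,
  \[
    w(i,j)+w(j,k)=\bigl(j-(i+k-m)\bigr)^2+(\text{a function of $i$ and $k$}).
  \]
  Hence, each pair \eqref{eq:pair} contained in $\Sigma$ is a leading edge.
  By Lemma~\ref{lem:young}, the number of these edges is at least
  \[
    \card{\Sigma\cap(L\cup R)}-\card{M\setminus\Sigma}=\card\Sigma-\schur.
  \]

  Each of these edges joins $L\cup R$ to $M$.
  Cells in $L\cup R$ have degree at most one, and cells in $M$ have degree at most
  two by \eqref{eq:partners}.
  Our edges thus form a vertex-disjoint union of paths.
  This settles the case $\fh=0$.

  In general, taking $k=i+1$ in \eqref{eq:entry} shows that $\{i,(i,i+1)\}$ is a
  leading edge for each $i\in J$.
  So far, the cell $(i,i+1)$ has degree at most one, since it either lies in
  $L\cup R$ or equals $\cell01$.
  Adding these $\card J$ pendant edges therefore again produces a vertex-disjoint
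  union of paths.
  It has at least $\card\Sigma+\card J-\schur\ge\dim V-\schur-1$ edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schur}}

We first prove the analogous statement for Lie algebras.

\begin{thm}
  \label{thm:lie}
  Let $\fg\subset\Gl_d(\CC)^{\oplus f}$ be a Lie subalgebra.
  Then $a(\fg)\le f(\schur+1)$.
  If $\fg\subset\fn_d^{\oplus f}$, then $a(\fg)\le f\schur$.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:borel} and Lie's theorem, we may assume that
  $\fg\subset\fb_d^{\oplus f}$.
  The connected soluble group $H=(B_d\times\CC^\times)^f$ acts on
  $\fb_d^{\oplus f}$ by conjugating and rescaling the summands.
  For $h\in H$, we obtain $[hx,hy]$ from $[x,y]$ by an invertible linear map
  which depends only on $h$. Thus $c(h\fg)=c(\fg)$.

  By Borel's fixed point theorem, the closure of the $H$-orbit of $\fg$ in the
  Grassmannian contains an $H$-invariant subspace $V$.
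  Trivialising the tautological bundle near $V$ and applying
  Theorem~\ref{thm:semi}, we find that $c(V)\le c(\fg)$.
  Hence $a(\fg)\le a(V)$.

  Invariance under $H$ implies that $V=V_1\oplus\dotsb\oplus V_f$, where each
  $V_i\subset\fb_d$ is $B_d$-invariant.
  If $\fg\subset\fn_d^{\oplus f}$, then each $V_i$ lies in $\fn_d$.
  Now apply Lemma~\ref{lem:paths} to the disjoint union of the graphs which
  Proposition~\ref{prop:edges} provides for $V_1,\dotsc,V_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
  The upper bounds follow from Proposition~\ref{prop:groups} and
  Theorem~\ref{thm:lie} with $f=\card{K:\QQ_p}$.

  Let $A\le\Uni_d(\fO)$ consist of all $1+x$ with $x$ supported on $M$.
  Then $A$ and $\fO^\times A$ are abelian. For $n\ge1$, their $n$th congruence
  quotients have orders $q^{\schur n}$ and $(1-q^{-1})q^{(\schur+1)n}$,
  respectively. Both bounds are thus attained.
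\end{proof}

\begin{rem}
  \quad
  \begin{enumerate}
  \item
    By \eqref{eq:jets} and Theorem~\ref{thm:lie}, every Lie subalgebra
    $\fg\subset\Gl_d(\CC)$ satisfies
    \[
      \dim\mathcal C_n(\fg)\le n\bigl(\dim\fg+\schur+1\bigr)\qquad(n\ge1).
    \]
    For abelian $\fg$, this is Schur's theorem.
  \item
    The constant in Theorem~\ref{thm:schur} has to depend on $G$ when $d\ge3$.
    Indeed, the $n$th principal congruence subgroup of $\GL_d(\fO)$ has abelian
    image of order $q^{d^2n}$ in $\GL_d(\fO_{2n})$.
  \end{enumerate}
\end{rem}

\section{Unitriangular groups}
\label{s:uni}

\subsection{Lower bounds}

In this subsection, $\fO$ has arbitrary characteristic.
Write $z^+=\max(z,0)$.

\begin{prop}
  \label{prop:lower}
  Let $1\le m\le n$ and $w_1\le\dotsb\le w_d$ be integers. For $\delta\ge0$, let
  \[
    \kappa(\delta)=\min\bigl(n,(2m-\delta)^+\bigr)-2(m-\delta)^+.
  \]
  Then for all integers $r\ge1$,
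  \[
    \log_q\concnt(\Uni_d(\fO_{rn}))\ge r\sum_{i<j}\kappa(w_j-w_i).
  \]
\end{prop}
\begin{proof}
  Multiplying $m$, $n$, and the $w_i$ by $r$, we may assume that $r=1$.
  For $i<j$, let
  \[
    a_{ij}=(m-w_j+w_i)^+,\qquad b_{ij}=\min\bigl(n,(2m-w_j+w_i)^+\bigr).
  \]
  Let $\Lambda$ be the additive group of strictly upper triangular matrices over
  $\fO_n$ whose $(i,j)$-entries lie in $\fP^{a_{ij}}/\fP^n$.
  Define $\Lambda'$ in the same way using the $b_{ij}$.

  Since $a_{ij}+a_{jk}\ge b_{ik}$ for $i<j<k$, we have
  $\Lambda\Lambda\subset\Lambda'$.
  For each $x\in\Lambda$, the map $y\mapsto[x,y]$ is thus a homomorphism
  $\Lambda\to\Lambda'$, and its kernel has at least $\card\Lambda/\card{\Lambda'}$
  elements.
  As $1+x$ and $1+y$ commute if and only if $[x,y]=0$, the group $\Uni_d(\fO_n)$
  contains at least $\card\Lambda^2/\card{\Lambda'}$ commuting pairs.
  Dividing by its order gives
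  \[
    \log_q\concnt(\Uni_d(\fO_n))
    \ge\sum_{i<j}\bigl(2(n-a_{ij})-(n-b_{ij})-n\bigr)
    =\sum_{i<j}\kappa(w_j-w_i).\qedhere
  \]
\end{proof}

\begin{ex}
  \quad
  \begin{enumerate}
  \item
    Let $m=n=1$, and let the $w_i$ take the values $0,1,2,3$ in proportions
    $1:2:2:1$. This recovers the lower bound in \eqref{eq:fields}.
  \item
    Let $m=1$ and $n=2$. Then $\kappa(0)=0$ and $\kappa(1)=1$. Taking
    $\lfloor d/2\rfloor$ of the $w_i$ equal to $0$ and the others equal to $1$
    gives $\concnt(\Uni_d(\fO_2))\ge q^{\schur}$.
    The upper bound in \eqref{eq:fields} therefore already fails over
    $\ZZ/p^2\ZZ$.
  \item
    Let $m=2$, $n=3$, and $w=(0,1,1,2,3,3,4)$.
    We obtain $\alpha(\Uni_7(\fO))\ge22/3$, whereas
    $\concnt(\Uni_7(\FF_q))$ has degree $7$ in $q$; see \cite{PS15}.
  \end{enumerate}
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:uni}(\ref{thm:uni1})]
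  Take $m=3$ and $n=5$ in Proposition~\ref{prop:lower}. Then
  \[
    \bigl(\kappa(0),\dotsc,\kappa(7)\bigr)=(-1,1,2,3,2,1,0,0).
  \]
  Let $(\mu_0,\dotsc,\mu_7)=(5,10,12,14,14,12,10,5)$, so that $\sum_u\mu_u=82$.
  One checks directly that
  \[
    \sum_{v=0}^7\kappa(\card{u-v})\,\mu_v=111\qquad(u=0,\dotsc,7).
  \]
  Choose $d$ elements of $\{0,\dotsc,7\}$ independently, taking $u$ with
  probability $\mu_u/82$, and sort them to obtain $w_1\le\dotsb\le w_d$.
  The expected value of $\sum_{i<j}\kappa(w_j-w_i)$ is $\frac{111}{82}\binom d2$,
  so some choice attains at least this value.
  Since $\log_q\card{\Uni_d(\fO_{5r})}=5r\binom d2$, the claim follows.
\end{proof}

\subsection{An upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:uni}(\ref{thm:uni2})]
  For $G=\Uni_d(\fO)$, the algebra $\fg_\CC$ is a direct sum of
  $\card{K:\QQ_p}$ copies of $\fn_d$.
  By Proposition~\ref{prop:groups} and Lemma~\ref{lem:paths}, it suffices to find
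  $(1-\ln2-o(1))d^2$ leading edges for $\fn_d$ which form a vertex-disjoint union
  of paths.

  Give the cell $(i,j)$ the weight $w(i,j)=2(j-i)^2+j$. Then
  \[
    w(i,j)+w(j,k)=(2j-i-k)^2+j+(\text{a function of $i$ and $k$}),
  \]
  which has a unique minimum at $j=\lfloor(i+k)/2\rfloor$.
  For this $j$, each cell $(i,k)$ with $k-i\ge2$ gives a leading edge
  $\{(i,j),(j,k)\}$.

  Call a cell $(i,j)$ \textbf{even} or \textbf{odd} according to the parity of
  $\lfloor i/(j-i)\rfloor$.
  We keep those edges for which $(i,j)$ is even and $(j,k)$ is odd.
  Two such edges with a common vertex then have the same middle index $j$.
  For fixed $j$, we have $(k-j)-(j-i)\in\{0,1\}$, so all of our edges lie on the
  path
  \[
    (j,j+1),\ (j-1,j),\ (j,j+2),\ (j-2,j),\ \dotsc.
  \]
  The edges that we keep thus form a vertex-disjoint union of paths.

  It remains to count them. Let $\Omega$ be the open set of those $(\xi,\eta)$ with
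  $0<\xi<\eta<1$ for which $\rho:=2\xi/(\eta-\xi)$ lies in an interval $(r,r+1)$
  with $r$ even.
  If $(\xi,\eta)=(i/d,k/d)$ stays in a compact subset of $\Omega$, then
  \[
    \frac i{j-i}=\rho+o(1),\qquad\frac j{k-j}=\rho+1+o(1)
  \]
  uniformly as $d\to\infty$, so the edge given by $(i,k)$ is kept for large $d$.
  We therefore keep at least $(\vol\Omega-o(1))d^2$ edges.
  Since $\xi/\eta=\rho/(\rho+2)$,
  \[
    \vol\Omega
    =\frac12\sum_{\substack{r\ge0\\ r\text{ even}}}
      \Bigl(\frac{r+1}{r+3}-\frac r{r+2}\Bigr)
    =\sum_{\substack{r\ge0\\ r\text{ even}}}\frac1{(r+2)(r+3)}
    =1-\ln2.\qedhere
  \]
\end{proof}

\paragraph{Possible further directions.}
The gap in Theorem~\ref{thm:uni} leaves the following analogue of Higman's
asymptotic problem open.

\begin{qu}
  Does $\alpha(\Uni_d(\ZZ_p))/\binom d2$ converge as $d\to\infty$?
  If so, does Proposition~\ref{prop:lower} give the limit for optimal choices of
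  $m$, $n$, and $w$?
\end{qu}

We do not claim that the parameters leading to $111/410$ are optimal.

\end{document}
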